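\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}
\title{Inverse boundary value problems for polyharmonic operators with
coefficients of critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of the lower order terms of an operator with principal
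part $(-\Delta)^m$ from its Cauchy data. For all $m\ge2$ and in all dimensions
$d\ge3$, we prove uniqueness for the terms of order less than $m$, assuming
only the regularity that is used to define weak solutions. In particular, the
potential may have smoothness $-m$, the index conjectured by Brown and
Gauthier, and critical integrability. The proof shows that the map which pairs
solutions with equal Cauchy data is local, then that it has finite order, and
finally that it is the identity.
\end{abstract}

\section{Introduction}

Our aim is to prove uniqueness in an inverse boundary value problem for
perturbed polyharmonic operators, with no regularity hypothesis beyond the one
used for the direct problem. Let $m\ge2$, let $\Omega\subset\R^d$, $d\ge3$, be
a bounded Lipschitz domain, and put $D=-i\nabla$. We study the operators
\begin{equation}\label{eq:L}
L=(-\Delta)^m+V,\qquad V=\sum_{|\alpha|\le m-1}A_\alpha D^\alpha .
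\end{equation}
The basic example is $V=Q\cdot D+q$. Weak solutions of $Lu=0$ in
$W^{m,2}(\Omega)$ are defined in \cite{BG,BFG} under the condition
\begin{equation}\label{eq:hyp}
A_\alpha\in\tilde W^{|\alpha|-m,p}(\Omega),\qquad
\max(2,d/m)\le p<\infty,\qquad p>2\ \text{ if }d=2m .
\end{equation}
When $\partial\Omega$ is smooth, each weak solution has Cauchy data
\[
\Big(u,\ \frac{\partial u}{\partial\nu},\ -\Delta u,\ \dots,\
(-\Delta)^{m-1}u,\ \frac{\partial}{\partial\nu}(-\Delta)^{m-1}u\Big)
\]
on $\partial\Omega$. The question is whether the space of these data
determines $V$.

We recall first what is known for second order operators. The problem goes back
to Calder\'on \cite{Ca}, and Sylvester and Uhlmann \cite{SU} solved it for
smooth conductivities by means of complex geometrical optics (CGO) solutions.
Haberman and Tataru \cite{HT} reached $C^1$ conductivities by averaging over
the parameters of these solutions. Caro and Rogers \cite{CR} treated Lipschitz
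conductivities, and Haberman \cite{Ha} treated $W^{1,d}$ for $d=3,4$. Recently
Chen, Jiang, Liu and Tao \cite{CJLT} obtained $W^{1,d}$ in all higher
dimensions; see also their sequel \cite{CJLT2}. They use superpositions of CGO
solutions and discard a subspace of relatively small dimension on which the
usual iteration may fail.

For polyharmonic operators, the study of first order perturbations was begun by
Krupchyk, Lassas and Uhlmann \cite{KLU}. Bhattacharyya, Krishnan and Sahoo
\cite{BKS} recover regular coefficients of terms up to order $m-1$. Krupchyk
and Uhlmann \cite{KU} consider potentials in $L^{d/2m}$ with $d>2m$.
Assylbekov \cite{As} and Assylbekov and Iyer \cite{AI} allow $q\in W^{-s,p}$
and $Q\in W^{1-s,p}$ with $s<m/2$ and suitable $p$. The closest result to ours
is due to Brown and Gauthier \cite{BG}, whose hypothesis is
\begin{equation}\label{eq:old}
s<m/2+1,\qquad p\ge2,\qquad 1/p+(s-m)/d<0 .
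\end{equation}
Brown, Faraco and Gauthier \cite{BFG} extend this work to terms of order less
than $m/2$, and point out that the proof in \cite{BG} needs $m\ge4$ if a first
order term is present. Both papers conjecture that the optimal index is $s=m$.
We know of no later improvement of \eqref{eq:old}.

Our main result proves this conjecture, including the endpoint, for the whole
range of $p$ in \eqref{eq:hyp}. The function spaces are defined in
section~\ref{sec:not}.

\begin{theorem}\label{th:main}
Let $m\ge2$ and $d\ge3$, and let $\Omega\subset\R^d$ be a bounded domain with
smooth boundary. Let $L_1$ and $L_2$ be operators of the form \eqref{eq:L}
whose coefficients, which may be complex, satisfy \eqref{eq:hyp}. If $L_1$ and
$L_2$ have the same space of Cauchy data, then all of their coefficients agree.
\end{theorem}

By Sobolev embedding, the theorem replaces \eqref{eq:old} by
\[
s\le m,\qquad p\ge2,\qquad 1/p+(s-2m)/d\le0,
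\]
with only $(s,p)=(m,2)$ excluded when $d=2m$. It also covers $q\in L^{d/2m}$
for $d>2m$. The indices are optimal for the weak formulation of the problem.
Indeed, if $L$ maps $W^{m,2}$ into its dual, then $q=L1$ lies in $W^{-m,2}$,
and the condition $p\ge d/m$ is forced by scaling. We make no claim about
other notions of solution, or about terms of order $m$.

Most of the proof concerns the map $S$ which sends a solution $u_1$ of
$L_1u_1=0$ to $u_2-u_1$, where $u_2$ is the solution of $L_2u_2=0$ with the
same Cauchy data. The main estimate says that, for a typical vector $k$, a
Carleman estimate with weight $e^{k\cdot x}$ and loss $|k|^Ce^{Cj}$ holds on a
subspace of codimension $o((|k|/j)^{d-2})$ as $j\to\infty$. When $j$ is a small
multiple of $|k|$ the codimension is zero, and we deduce that $S$ is local. If
$S$ had infinite order on a set of positive measure, locality would give it
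more large singular values than the estimate permits. Once the order is known
to be finite, CGO solutions with very weak bounds on the remainder suffice to
show that $S=0$.

Several ingredients come from earlier work. Adapting an exponential weight to
the mass of a critical coefficient is an idea of Wolff \cite{Wo}; we implement
it with a variant of Sinkhorn's matrix scaling \cite{Si}. Averaging fundamental
solutions over complex shifts is classical \cite[\S7.3]{Ho}, averaging
estimates over $k$ follows \cite{HT}, and the splitting in the proof of
Theorem~\ref{th:avg} is that of Cwikel \cite{Cw}. The device of solving an
equation subject to finitely many linear conditions is from \cite{CJLT}, and
Lemma~\ref{lm:cgo} is a polyharmonic version of the construction given there.

Section~\ref{sec:not} fixes notation. Section~\ref{sec:green} constructs a
right inverse of $(-\Delta)^m$ adapted to the coefficients, and
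section~\ref{sec:avg} proves the main estimate. In section~\ref{sec:forms} we
pass from Cauchy data to bilinear forms, define $S$ and show that it is local.
Section~\ref{sec:order} bounds its order. Section~\ref{sec:main} proves
uniqueness in terms of forms, for which a Lipschitz boundary is enough. An
appendix contains two facts about solutions in small balls.

\section{Notation}\label{sec:not}

We use $W^{s,p}(\R^d)$ for the Bessel potential space, $W^{s,p}(U)$ for the
space of restrictions to $U$, and $\tilde W^{s,p}(U)$ for the elements of
$W^{s,p}(\R^d)$ supported in $\bar U$. We abbreviate $H^s=W^{s,2}$,
$B_r=B(0,r)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The pairing
$\langle\cdot,\cdot\rangle$ is bilinear, and $\|\cdot\|_\HS$ is the
Hilbert--Schmidt norm. A dyadic number is an integer power of $2$. For an
integer $s$ and $0<\rho\le1$ we put
\[
\|u\|_{s,\rho}=\|\langle\rho D\rangle^su\|_{L^2},\qquad
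\|u\|_{s,B(x,\rho)}=\|u(x+\rho\,\cdot)\|_{H^s(B_1)} .
\]
If $\{\chi_c\}$ is a family of standard cutoffs for balls $c$ of radius
comparable to $\rho$ with bounded overlap, then
\begin{equation}\label{eq:loc}
\sum_c\|\chi_cu\|_{s,\rho}^2+\int\|u\|_{s,B(x,\rho)}^2\,dx
\lesssim\|u\|_{s,\rho}^2 .
\end{equation}

After a dilation we may assume that $\bar\Omega\subset B_1$. Each $A_\alpha$ is
a sum of derivatives of order at most $m-|\alpha|$ of $L^p$ functions with
compact support in $B_1$. The product rule therefore gives
\begin{equation}\label{eq:rep}
\langle Vu,v\rangle=\sum_{|\alpha|+|\beta|\le m}\int
f_{\alpha\beta}\,D^\alpha u\,D^\beta v\,dx
\end{equation}
with $f_{\alpha\beta}\in L^p$ compactly supported in $B_1$. The transpose $V^t$
has a representation of the same kind. We let $f$ be the sum of all the
$|f_{\alpha\beta}|$ for $V_1$ and $V_2$. The conditions on $p$ and the
inequalities of Sobolev and H\"older give
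\begin{equation}\label{eq:tri}
\|uv\|_{L^{p'}(B_1)}\lesssim\|u\|_{H^l(B_1)}\|v\|_{H^{m-l}(B_1)},
\qquad l=0,\dots,m .
\end{equation}
Hence $V:H^m\to H^{-m}$ is bounded and, after rescaling,
\begin{equation}\label{eq:small}
\rho^{2m}\|Vu\|_{-m,B(x,\rho)}\lesssim
\rho^{m-d/p}\|f\|_{L^p(B(x,\rho))}\,\|u\|_{m,B(x,\rho)} .
\end{equation}
The factor $\rho^{m-d/p}\|f\|_{L^p(B(x,\rho))}$ tends to zero with $\rho$,
uniformly in $x$. By mollifying the coefficients we may write
\begin{equation}\label{eq:split}
V=V'+V'',
\end{equation}
where $V'$ has order at most $m-1$ and coefficients in $C_0^\infty(B_1)$, and
$V''$ has a representation \eqref{eq:rep} with arbitrarily small $L^p$ norms.
In particular $V:H^m\to H^{-m}$ is compact.

Put $V_\phi=e^{-\phi}Ve^\phi$. If $\tau\ge1$ and
$|\partial^\mu\phi|\lesssim\tau^{|\mu|}$ for $\mu\ne0$, then
\begin{equation}\label{eq:conj}
|\langle V_\phi u,v\rangle|\lesssim\tau^m\sum_{|\alpha|+|\beta|\le m}
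\int f\,|(D/\tau)^\alpha u|\,|(D/\tau)^\beta v|\,dx .
\end{equation}

Let $F=1_{B_2}(\mathcal Mf^2)^{1/2}$, where $\mathcal M$ is the
Hardy--Littlewood maximal operator. Then
\begin{equation}\label{eq:F}
F\in L^r\quad\text{for some $r$ with $r>1$ and $r\ge d/m$.}
\end{equation}
If $p>2$ we take $r=p$. If $p=2$, then $d<2m$, and the weak type inequality
allows any $r$ with $\max(1,d/m)<r<2$. We may assume that $f\ne0$, and we let
$\nu$ be the probability measure proportional to $F^r\,dx$.

Since $C_0^\infty(\Omega)$ is dense in $\tilde W^{s,p}(\Omega)$, the form
\eqref{eq:rep} depends only on the restrictions of $u$ and $v$ to $\Omega$. We
fix a form
$\B_0(u,v)=\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}\int_\Omega D^\alpha
uD^\beta v\,dx$
with constant coefficients which equals $\langle(-\Delta)^mu,v\rangle$ for
$v\in C_0^\infty(\Omega)$. The form of $L$ is
$\B(u,v)=\B_0(u,v)+\langle Vu,v\rangle$. A function $u\in H^m(\Omega)$ is a
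weak solution if $\B(u,v)=0$ for all $v\in H_0^m(\Omega)$.

The constants implied by $\lesssim$ and $\approx$ may depend on $d$, $m$, $p$,
the coefficients and fixed cutoffs. Unless we say otherwise, they do not depend
on the parameters $k$, $\tau$, $j$, $\theta$, $\delta$ and $\rho$ below.

\section{Fundamental solutions and convex weights}\label{sec:green}

For $k\in\R^d\setminus\{0\}$ we have
$e^{-k\cdot x}(-\Delta)e^{k\cdot x}=p_k(D)$, where
$p_k(\xi)=|\xi|^2-|k|^2-2ik\cdot\xi$. The map $p_k:\R^d\to\C$ is a submersion
near its zero set, which is a sphere of codimension two. On $\C$, let $w^{-l}$
be the homogeneous distribution $(-\partial_w)^{l-1}w^{-1}/(l-1)!$. It
satisfies $w\cdot w^{-l}=w^{1-l}$. We define $p_k^{-l}$ by pulling it back, and
we let $\Phi_k$ be the inverse Fourier transform of $p_k^{-m}$. This is the
polyharmonic analog of Faddeev's Green function. The function
$e^{k\cdot z}\Phi_k(z)$ is a fundamental solution of $(-\Delta)^m$, and
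$\Phi_{\tau k}(z)=\tau^{d-2m}\Phi_k(\tau z)$.

Fix radial functions $\varphi,\varphi_0\in C_0^\infty(\R^d)$, where
$\varphi=1$ on $B_8$, and $\varphi_0$ is supported in $1/4\le|k|\le4$ and
equals $1$ for $1/2\le|k|\le3$. For $1/4\le|k|\le4$ put
$\gamma_k=\varphi(D)\Phi_k$. The Fourier transform of $\Phi_k-\gamma_k$ is
$O(\langle\xi\rangle^{-2m})$. We begin with estimates for $\gamma_k$.

\begin{lemma}\label{lm:kernel}
Let $1/4\le|k|\le4$, let $\mu$ be a multi-index and let $l\ge0$.
\begin{enumerate}
\item[(a)] If $\chi\in C_0^\infty(\R^d)$ and $R\ge1$, the Fourier transform of
$\chi(z/R)\partial^\mu\gamma_k(z)$ is $O(R^m)$.
\item[(b)] If $z'$ is the component of $z$ orthogonal to $k$, then
$|\partial^\mu\gamma_k(z)|\lesssim
\langle z\rangle^{m-2}\langle z'\rangle^{-(d-2)/2}$.
\item[(c)] Let
$\Gamma(z,\omega)=\int e^{-ik\cdot\omega}\varphi_0(k)\nabla^l\gamma_k(z)\,dk$,
and let $\omega^\perp$ be the component of $\omega$ orthogonal to $z$. The
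Euclidean norm $|\Gamma(z,\cdot)|$ is invariant under orthogonal maps fixing
$z$, and for every $N$,
\[
\int|\Gamma(z,\omega)|^2\,d\omega\lesssim\langle z\rangle^{2m-d-2},\qquad
\int_{|\omega^\perp|\le|z|/2}|\Gamma(z,\omega)|^2\,d\omega
\lesssim\langle z\rangle^{-N}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Away from the zero set of $p_k$, the symbol $\xi^\mu\varphi p_k^{-m}$ is smooth
and compactly supported. In (a) and (b) we may therefore restrict to small
$w=p_k(\xi)$. Take $k$ along the first axis and write
$\xi=(\xi_1,s\sigma)$ with $\sigma\in S^{d-2}$. Then $(\xi_1,s)\mapsto w$ is a
diffeomorphism near the zero set. For dyadic $R\ge1$, a dyadic partition of
unity writes $w^{-m}$ near $0$ as
\[
R^mu_0(Rw)+\sum_{1\le R'<R}(R')^mu_1(R'w).
\]
Here $u_0$ is a fixed distribution with small compact support, $u_1$ is a fixed
test function, and $R'$ is dyadic.

For (a) we pair with
$\xi^\mu\varphi(\xi)R^d\hat\chi(R(\xi_0-\xi))$. The sum over $R'$ is a function
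bounded by $CR^m$, so it contributes $O(R^m)$. After integration in $\sigma$,
the test function has $w$-derivatives of order $N$ of size $O(R^{2+N})$. Thus
the first term also contributes $O(R^m)$.

For (b), stationary phase on the sphere gives
\[
\int_{S^{d-2}}\xi^\mu e^{iz\cdot\xi}\,d\sigma
=\sum_\pm e^{i(\xi_1z_1\pm s|z'|)}b_\pm(\xi_1,s),
\]
where $b_\pm$ and all its derivatives are $O(\langle z'\rangle^{-(d-2)/2})$.
Take $R\approx\langle z\rangle$. The first term contributes
$O(R^{m-2}\langle z'\rangle^{-(d-2)/2})$. After an integration by parts, the
term with index $R'$ contributes
$O((R')^{m-1}R^{-1}\langle z'\rangle^{-(d-2)/2})$. Summing gives (b).

In (c), the invariance follows from $\gamma_{Ok}(Oz)=\gamma_k(z)$ for
orthogonal $O$. The first estimate follows from (b) and Plancherel's theorem,
since $|y|^{2-d}$ is locally integrable on $\R^{d-1}$. Up to a reflection and a
constant, $\Gamma$ is the Fourier transform on $\R^{2d}$ of the compactly
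supported distribution
$\varphi_0(k)\varphi(\xi)\xi^{\otimes l}p_k(\xi)^{-m}$. The wave front set of
this distribution is conormal to $\{|\xi|=|k|,\ \xi\cdot k=0\}$
\cite[Theorem 8.2.4]{Ho}. The conormal vectors
$(z,\omega)=(a\xi+bk,b\xi-ak)$ satisfy $|z|=|\omega|$ and $z\cdot\omega=0$.
Hence $\Gamma$ decreases rapidly on the closure of the cone
$|\omega^\perp|\le|z|/2$.
\end{proof}

The proof of (a) works for every positive exponent in place of $m$. We apply it
with exponent $m-l$ and $R=\tau=|k|\ge1$. For $g\in\tilde H^{-m}(B_3)$ and
$\chi\in C_0^\infty(\R^d)$ this gives
\begin{equation}\label{eq:faddeev}
\|\chi\,p_k(D)^l(\Phi_k*g)\|_{m-2l,1/\tau}\lesssim
\tau^{l-m}\|g\|_{-m,1/\tau},\qquad 0\le l<m .
\end{equation}

We will let the vector $k$ vary with the position of the source. The next lemma
chooses the variation so that the mass of $\nu$ is spread evenly over the
available vectors. From now on $d\kappa$ denotes normalized Lebesgue measure on
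the closed unit ball.

\begin{lemma}\label{lm:sinkhorn}
For each $j\ge1$ there is a smooth convex function $h$ such that the
probability densities
\[
\pi_x(\kappa)=\frac{e^{j\kappa\cdot x-h(\kappa)}}
{\int e^{j\kappa'\cdot x-h(\kappa')}\,d\kappa'}
\]
satisfy $\int\pi_x(\kappa)\,d\nu(x)\le e^2$ for all $|\kappa|\le1$.
\end{lemma}

\begin{proof}
Up to a $\nu$-null set, partition $B_2$ into finitely many sets of diameter at
most $1/j$ and mass $\nu_i>0$. Choose a point $x_i$ in each. For $t=(t_i)$ put
$h_t(\kappa)=\log\sum_i\nu_ie^{j\kappa\cdot x_i+t_i}$. The function
$\int h_t\,d\kappa-\sum_i\nu_it_i$ is unchanged if a constant is added to all
the $t_i$. On the hyperplane $\sum\nu_it_i=0$ it is at least $\max_it_i$ minus
a constant. It therefore has a minimum, and we let $h=h_t$ at a minimizer.
Differentiation gives
$\int e^{j\kappa\cdot x_i+t_i-h}\,d\kappa=1$ for every $i$, and so
$\sum_i\nu_i\pi_{x_i}=1$. Finally $\pi_x\le e^2\pi_{x_i}$ when
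$|x-x_i|\le1/j$.
\end{proof}

Put $\Lambda_x=\max\pi_x\ge1$ and $\varpi_x=\pi_x/\Lambda_x$. If the maximum is
attained at $\kappa_0$ and $0<t\le t'$, log-concavity gives
$\varpi_x(\kappa)^t\le\varpi_x(\kappa_0+(t/t')(\kappa-\kappa_0))^{t'}$. Hence
$\int\varpi_x^{t'}\le\int\varpi_x^t\le(t'/t)^d\int\varpi_x^{t'}$, and
\begin{equation}\label{eq:logc}
\int\varpi_x^t\,d\kappa\approx\Lambda_x^{-1},\qquad 1/4\le t\le2 .
\end{equation}

Let $j\ge1$ and $\tau\ge2j$ be dyadic and let $\tau\le|k|<2\tau$. Put
$\vartheta=1/(32d)$ and let $|\theta-1/2|\le\vartheta$. We define
\[
\psi(x)=\frac12\log\int e^{2\theta(j\kappa\cdot x-h(\kappa))}\,d\kappa,\qquad
a_\kappa(x)=e^{\theta(j\kappa\cdot x-h(\kappa))-\psi(x)},\qquad
a'_\kappa(x)=\frac{\pi_x(\kappa)}{a_\kappa(x)} .
\]
By \eqref{eq:logc},
\begin{equation}\label{eq:aa}
a_\kappa(x)=c_x\Lambda_x^{1/2}\varpi_x(\kappa)^\theta,\qquad
a'_\kappa(x)=c_x^{-1}\Lambda_x^{1/2}\varpi_x(\kappa)^{1-\theta},\qquad
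c_x\approx1,
\end{equation}
and both functions are bounded in $L^2(d\kappa)$. We have
$|\partial^\mu\psi|\lesssim j^{|\mu|}$ for $\mu\ne0$. Applying
$(\partial_x/\tau)^\mu$ to $a_\kappa$ or $a'_\kappa$ multiplies it by a
polynomial in $\kappa$ of degree at most $|\mu|$, whose coefficients are
bounded functions of $x$ and $\theta$.

Let $\G$ be the operator with kernel
\[
\G(x,y)=\int a_\kappa(x)\,\Phi_{k+\theta j\kappa}(x-y)\,a'_\kappa(y)\,d\kappa,
\]
and put $\phi=k\cdot x+\psi$. The kernel of $e^\phi\G e^{-\phi}$ is the
average, with respect to $\pi_y(\kappa)\,d\kappa$, of the fundamental solutions
$e^{(k+\theta j\kappa)\cdot(x-y)}\Phi_{k+\theta j\kappa}(x-y)$. Thus
\begin{equation}\label{eq:right}
(-\Delta)^me^\phi\G e^{-\phi}g=g\qquad\text{for compactly supported }g .
\end{equation}

Take a dyadic partition of unity $1=\sum_{\delta\ge1/\tau}\chi_\delta(z)$, with
$\chi_\delta$ supported in $|z|\le2\delta$ and, for $\delta>1/\tau$, in
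$|z|\ge\delta/2$. We write $\G=\G_\infty+\sum_\delta\G_\delta$, where
\[
\G_\delta(x,y)=\tau^{d-2m}\chi_\delta(x-y)\int a_\kappa(x)\,
\gamma_{(k+\theta j\kappa)/\tau}(\tau(x-y))\,a'_\kappa(y)\,d\kappa .
\]
We work in $B_3$, so only $\delta\le16$ will occur. Let $K_\delta$ denote any
of the kernels
\[
(\tau/\delta)^m(\partial_x/\tau)^\mu(\partial_y/\tau)^{\mu'}\G_\delta(x,y),
\qquad|\mu|,|\mu'|\le m+d .
\]

\begin{lemma}\label{lm:op}
The operators $K_\delta$ are uniformly bounded on $L^2$, and
$\tau^{2m}\|\G_\infty g\|_{m,1/\tau}\lesssim\|g\|_{-m,1/\tau}$.
\end{lemma}

\begin{proof}
For $0\le s\le m$, the product rule and the Cauchy--Schwarz inequality give
\[
\Big\|\int a_\kappa u_\kappa\,d\kappa\Big\|_{s,1/\tau}^2
\lesssim\int\|u_\kappa\|_{s,1/\tau}^2\,d\kappa,\qquad
\int\|a'_\kappa g\|_{-s,1/\tau}^2\,d\kappa\lesssim\|g\|_{-s,1/\tau}^2 ,
\]
where the second estimate is dual to the first one for $a'_\kappa$. The same
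estimates hold for the scaled derivatives of $a_\kappa$ and $a'_\kappa$. It
remains to bound the convolution operators uniformly in $\kappa$. For
$K_\delta$ we use Lemma~\ref{lm:kernel}(a) with $R=\tau\delta$, and for
$\G_\infty$ we use the bound for the symbol of $\Phi_k-\gamma_k$.
\end{proof}

\section{Average Estimate}\label{sec:avg}

We keep $j$ and $\tau$ fixed, and write $\E$ for the average over
$\tau\le|k|<2\tau$ and $|\theta-1/2|\le\vartheta$. The function $\Phi_k(z)$
oscillates in $k$, so there is cancellation in the integral defining $\G$. The
next lemma measures this cancellation.

\begin{lemma}\label{lm:avg}
There is a symmetric function $0\le M_\delta(x,y)\lesssim1$, vanishing for
$|x-y|>2\delta$, such that
\[
\E|K_\delta(x,y)|^2\lesssim(\tau\delta)^{d-2}\delta^{-2d}M_\delta(x,y),\qquad
\sup_x\int M_\delta(x,y)\,d\nu(y)\lesssim\langle j\delta\rangle^{1/2-d}.
\]
\end{lemma}

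\begin{proof}
Put $z=x-y$. By \eqref{eq:aa}, $K_\delta(x,y)$ is a finite sum, with bounded
coefficients, of components of tensors $\tau^d(\tau\delta)^{-m}X$, where
\[
X=(\Lambda_x\Lambda_y)^{1/2}\int
(\nabla^l\gamma_{(k+\theta j\kappa)/\tau})(\tau z)\,
\kappa^\mu\varpi_x^\theta\varpi_y^{1-\theta}\,d\kappa .
\]
We may insert $\varphi_0((k+\theta j\kappa)/\tau)$ in the integral.
Plancherel's theorem in the variable $k/\tau$ then gives
\begin{equation}\label{eq:planch}
\E|X|^2\lesssim\int_{|\theta-1/2|\le\vartheta}\int
|\Gamma(\tau z,\omega)|^2\,|\Psi(\theta,\theta\omega/\tau)|^2\,
d\omega\,d\theta,
\end{equation}
where
\[
\Psi(\theta,v)=(\Lambda_x\Lambda_y)^{1/2}\int
e^{ij\kappa\cdot v}\kappa^\mu\varpi_x^\theta\varpi_y^{1-\theta}\,d\kappa .
\]
Let
$b_x=\Lambda_x^{1/2}\varpi_x^{1/2-2\vartheta}
=\Lambda_x^{2\vartheta}\pi_x^{1/2-2\vartheta}$.
By \eqref{eq:logc},
\[
b_x\le\Lambda_x^{1/2},\qquad\int b_x\,d\kappa\lesssim\Lambda_x^{-1/2},\qquad
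\int b_x^2\,d\kappa\lesssim1 .
\]
Put $I_1=\int b_xb_y\,d\kappa$ and $I_2=\int b_x^2b_y^2\,d\kappa$. Then
$|\Psi|\le I_1\lesssim1$. If $j\delta\le1$, the lemma follows from
\eqref{eq:planch} and Lemma~\ref{lm:kernel}(c), with $M_\delta=1$ for
$|z|\le2\delta$.

Suppose that $s=j\delta>1$, so that $|z|\approx\delta$ on the support of
$K_\delta$. The function $\Psi$ is entire in its first variable. Since
$\varpi_x/\varpi_y$ is a positive multiple of $e^{j\kappa\cdot z}$, we have
$|\Psi(\theta+it,v)|=|\Psi(\theta,v+tz)|$. The mean value inequality on a disc
of radius $\vartheta$ therefore gives $|\Psi(\theta,v)|^2\lesssim H(v^\perp)$,
where
\[
H(v)=\int_{|\theta'-1/2|\le2\vartheta}\int_\R|\Psi(\theta',v+tz)|^2\,
dt\,d\theta',\qquad v\perp z .
\]
By Plancherel's theorem, the integral of $H$ over the hyperplane $z^\perp$ is
$O(\delta^{-1}j^{-d}I_2)$.

Let $|\omega^\perp|\ge\tau|z|/2$. If $\theta$ is uniformly distributed and $O$
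is a random orthogonal map fixing $z$, then $\theta O\omega^\perp/\tau$ has
density $O(\delta^{1-d})$ on $z^\perp$. So the average of
$|\Psi(\theta,\theta O\omega/\tau)|^2$ is $O(s^{-d}I_2)$. By
Lemma~\ref{lm:kernel}(c) we may take this average in \eqref{eq:planch}, and the
remaining $\omega$ contribute $O((\tau\delta)^{-N})$. Since $\tau\delta\ge s$,
the first estimate of the lemma holds with
\[
M_\delta(x,y)=\min(I_1,s^{-d}I_2)+s^{-d},\qquad|x-y|\le2\delta .
\]

For the second estimate we fix $x$. If $\Lambda_y\ge s^{2d}\Lambda_x$, then
$I_1\lesssim(\Lambda_x/\Lambda_y)^{1/2}\le s^{-d}$. On the set of the other
points $y$, Lemma~\ref{lm:sinkhorn} and H\"older's inequality show that the
$\nu$-integrals of $b_y(\kappa)$ and $b_y(\kappa)^2$ are
$O((s^{2d}\Lambda_x)^{4\vartheta})$, uniformly in $\kappa$. The $\nu$-integral
of $\min(I_1,s^{-d}I_2)$ over this set is thus at most a constant times
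\[
(s^{2d}\Lambda_x)^{4\vartheta}\min(\Lambda_x^{-1/2},s^{-d})
\le s^{16d\vartheta-d}=s^{1/2-d}.\qedhere
\]
\end{proof}

To use this estimate we factor the perturbation, as in the Birman--Schwinger
principle. Let
\[
Ju=\big(\tau^{-m/2}F^{1/2}(D/\tau)^\mu u\big)_{|\mu|\le m+d}.
\]

\begin{lemma}\label{lm:factor}
Let $V$ be $V_1$ or $V_2^t$ and let $\tau$ be large. There are linear maps
$Y_1,Y_2$ from $H^m$ to a Hilbert space, depending only on the restriction to
$B_2$, such that
$\langle V_\phi u,\bar v\rangle=\tau^{2m}(Y_1u,Y_2v)$ and
\[
\|Y_iu\|\le o(1)\|u\|_{m,1/\tau}\quad\text{as }\tau\to\infty,\qquad
\|Y_iu\|\lesssim\|Ju\|_{L^2}\quad\text{for smooth }u .
\]
The bounds are uniform in $j$, $k$ and $\theta$.
\end{lemma}

\begin{proof}
Take a partition of unity $\chi_c$ for a cover by balls $c$ of radius $1/\tau$,
and cutoffs $\tilde\chi_c\in C_0^\infty(c)$ equal to $1$ near $\supp\chi_c$.
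Only the balls that meet $B_1$ matter. Give $H^m$ the norm
$\|\cdot\|_{m,1/\tau}$, and define $T_c$ on this Hilbert space by
$(T_cu,v)=\tau^{-2m}\langle V_\phi u,\chi_c\bar v\rangle$. The polar
decomposition gives $T_c=|T_c^*|^{1/2}U_c|T_c|^{1/2}$ with $\|U_c\|\le1$. Put
\[
Y_1u=\big(U_c|T_c|^{1/2}\tilde\chi_cu\big)_c,\qquad
Y_2u=\big(|T_c^*|^{1/2}\tilde\chi_cu\big)_c .
\]
The identity follows by summing over $c$. By \eqref{eq:conj} and
\eqref{eq:tri} we have $\|T_c\|\lesssim\tau^{d/p-m}\|f\|_{L^p(c)}$. Together
with \eqref{eq:loc} this gives the first estimate.

Let $u$ be smooth and let
$n_c^2=\sum_{|\mu|\le m+d}\int_c|(D/\tau)^\mu u|^2$. From \eqref{eq:conj}, the
Cauchy--Schwarz inequality and the embedding $H^{m+d}\subset C^m$, we get
\[
\|T_c\tilde\chi_cu\|+\|T_c^*\tilde\chi_cu\|
\lesssim\tau^{d/2-m}\|f\|_{L^2(c)}\,n_c
\lesssim\tau^{-m}(\inf_cF)\,n_c .
\]
Since $\||T|^{1/2}v\|^2\le\|Tv\|\,\|v\|$, the second estimate follows by
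summing over $c$.
\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{th:avg}
There are constants $C$ and $j_*$, and numbers $\varepsilon(j)\ge0$ with
$\sum_{j\text{ dyadic}}\varepsilon(j)<\infty$, with the following property. For
each dyadic $j\ge j_*$ there is a measurable function $\nn(k,j)\ge0$ on
$|k|\ge2j$ such that
\begin{equation}\label{eq:count}
\tau^{-d}\int_{\tau\le|k|<2\tau}\nn(k,j)\,dk\le(\tau/j)^{d-2}\varepsilon(j)
\qquad\text{for dyadic }\tau\ge2j,
\end{equation}
and the following statements hold.
\begin{enumerate}
\item[(a)] On a closed subspace of $\tilde H^{-m}(B_3)$ of codimension at most
$\nn(k,j)$ there is a linear map $R$ with $L_1Rg=g$ in $B_3$ and
\[
\|e^{-k\cdot x}Rg\|_{H^m(B_3)}\le|k|^Ce^{Cj}\|e^{-k\cdot x}g\|_{H^{-m}} .
\]
\item[(b)] For $w$ in a closed subspace of $\tilde H^m(B_1)$ of codimension at
most $\nn(k,j)$,
\[
\|e^{-k\cdot x}w\|_{H^m}\le|k|^Ce^{Cj}\|e^{-k\cdot x}L_2w\|_{H^{-m}} .
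\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=V_1$. Define $Y_2^*$, with values in $\tilde H^{-m}(B_2)$, by
$\langle Y_2^*y,\bar v\rangle=(y,Y_2v)$. Then $V_\phi=\tau^{2m}Y_2^*Y_1$. We
claim that $\mathcal K=\tau^{2m}Y_1\G Y_2^*$ can be written as
\begin{equation}\label{eq:K}
\mathcal K=\mathcal K_0+\mathcal K_1,\qquad\|\mathcal K_0\|\le1/4,\qquad
\E\|\mathcal K_1\|_\HS^2\lesssim(\tau/j)^{d-2}\varepsilon(j).
\end{equation}
By Lemmas~\ref{lm:op} and~\ref{lm:factor}, the contribution of $\G_\infty$ has
norm at most $1/8$ if $j_*$ is large. On smooth functions, $Y_i$ is the
composition of $J$ with a bounded operator. It is therefore enough to decompose
the operators on $L^2$ with kernels
\[
\sum_\delta U_\delta(x)^{1/2}K_\delta(x,y)U_\delta(y)^{1/2},\qquad
U_\delta=\delta^mF .
\]

Put $\sigma_\delta=\min(j\delta,1/(j\delta))$ and
$\eta_\delta=\eta\sigma_\delta^b$, where $b$ and $\eta$ are small positive
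constants. Let $E_i=\{2^i\eta_\delta<U_\delta\le2^{i+1}\eta_\delta\}$ for
$i\in\mathbb Z$. The part of the $\delta$th kernel on
$\bigcup_{i+i'=l}E_i\times E_{i'}$ is an orthogonal sum of blocks, so by
Lemma~\ref{lm:op} it has norm $O(2^{l/2}\eta_\delta)$. We put the parts with
$l\le0$ into $\mathcal K_0$. Their norms add up to at most $C_b\eta$. Once $b$
is fixed, we choose $\eta$ so that $\|\mathcal K_0\|\le1/4$.

On the rest of the $\delta$th kernel we have
$U_\delta(x)U_\delta(y)\ge\eta_\delta^2$. Choose $r_1\in(1,r)$ with
$(d-1/2)r_1/r\ge d-1$. By Lemma~\ref{lm:avg} and the symmetry of $M_\delta$,
the average of the squared Hilbert--Schmidt norm of this part is at most a
constant times
\begin{equation}\label{eq:HSpart}
(\tau\delta)^{d-2}\eta_\delta^{2-2r_1}
\Big(\delta^{-d}\int_{U_\delta\ge\eta_\delta}U_\delta^{r_1}\,dx\Big)
\sup_x\Big(\delta^{-d}\int U_\delta(y)^{r_1}M_\delta(x,y)\,dy\Big).
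\end{equation}
By H\"older's inequality on $B(x,2\delta)$, the last factor is at most a
constant times
\[
\Big(\delta^{mr-d}\sup_x\int M_\delta(x,y)\,d\nu(y)\Big)^{r_1/r}
\lesssim\langle j\delta\rangle^{1-d}.
\]
The factor before it is at most $\eta_\delta^{r_1-r-1}e_\delta$, where
\[
e_\delta=\delta^{-d}\int\min(U_\delta^{r_1},U_\delta^{r+1})\,dx .
\]
The numbers $e_\delta$ do not depend on $j$ or $\tau$. Since
$\delta^{-d}\lesssim\delta^{-mr}$, summing two geometric series at each point
gives $\sum_{\delta\le16}e_\delta\lesssim\int F^r<\infty$. Also
$(j\delta)^{d-2}\langle j\delta\rangle^{1-d}\le\sigma_\delta$, because $d\ge3$.
If $b$ is small enough, \eqref{eq:HSpart} is therefore
$O((\tau/j)^{d-2}\sigma_\delta^{1/2}e_\delta)$. The supports of the kernels for
different $\delta$ have bounded overlap. This proves \eqref{eq:K}, with
$\varepsilon(j)$ a constant multiple of
$\sum_\delta\min(j\delta,1/(j\delta))^{1/2}e_\delta$. These numbers are
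summable over dyadic $j$.

For each $k$, choose $\theta$ so that $\|\mathcal K_1\|_\HS^2$ is at most its
average over $\theta$, and let $\nn(k,j)$ be $16$ times that average. At most
$\nn(k,j)$ singular values of $\mathcal K_1$ exceed $1/4$. Thus
$\mathcal K=\mathcal K'+\mathcal K''$, where $\|\mathcal K'\|\le1/2$ and
$\mathcal K''$ has rank at most $\nn(k,j)$. Given $g$, put
\[
y=(I+\mathcal K')^{-1}Y_1\G e^{-\phi}g,\qquad
Rg=e^\phi\G(e^{-\phi}g-\tau^{2m}Y_2^*y).
\]
On the subspace where $\mathcal K''y=0$ we have $y=Y_1e^{-\phi}Rg$, and then
\eqref{eq:right} gives $L_1Rg=g$. The bound in (a) follows from
Lemma~\ref{lm:op} and $|\partial^\mu\psi|\lesssim j^{|\mu|}$.

For (b), apply the same construction to $L_2^t$ and $-k$, and increase $\nn$
and $\varepsilon$ accordingly. We obtain a right inverse $R$ on a subspace $Z$,
and $\langle w,g\rangle=\langle L_2w,Rg\rangle$ for $g\in Z$. Require $w$ to
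annihilate the orthogonal complement of $Z$ for the norm
$\|e^{k\cdot x}g\|_{H^{-m}}$. The estimate then follows by duality.
\end{proof}

\begin{corollary}\label{cor:all}
For every $\epsilon>0$ and every $k\in\R^d$ there is a right inverse
$R_k:\tilde H^{-m}(B_3)\to H^m(B_3)$ of $L_1$ in $B_3$ such that, for all
$g\in\tilde H^{-m}(B_3)$ and $w\in\tilde H^m(B_1)$,
\begin{align*}
\|e^{-k\cdot x}R_kg\|_{H^m(B_3)}&\le
C_\epsilon e^{\epsilon|k|}\|e^{-k\cdot x}g\|_{H^{-m}},\\
\|e^{-k\cdot x}w\|_{H^m}&\le
C_\epsilon e^{\epsilon|k|}\|e^{-k\cdot x}L_2w\|_{H^{-m}} .
\end{align*}
\end{corollary}

\begin{proof}
Let $\epsilon$ be small and $|k|$ large, and choose a dyadic
$j\approx\epsilon|k|$. By \eqref{eq:count}, the mean of $\nn(\cdot,j)$ over
$B(k,\epsilon|k|)$ is at most $C_\epsilon\varepsilon(j)<1$. At some point $k'$
of this ball both codimensions in Theorem~\ref{th:avg} are zero. Changing the
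weight from $k'$ to $k$ gives the estimates with $C\epsilon$ in place of
$\epsilon$. For bounded $k$ we use one fixed $k'$.
\end{proof}

From now on $G$ denotes one fixed choice of $R_0$.

\section{Cauchy data, bilinear forms and locality}\label{sec:forms}

Following \cite[Section 5]{BG}, we say that $\B_1=\B_2$ if for each weak
solution $u_1$ of $L_1u_1=0$ in $\Omega$ there is a weak solution $u_2$ of
$L_2u_2=0$ with
\begin{equation}\label{eq:forms}
u_2-u_1\in H_0^m(\Omega),\qquad\B_1(u_1,v)=\B_2(u_2,v)\quad\text{for all }
v\in H^m(\Omega),
\end{equation}
and the same holds with the indices exchanged. On a smooth domain, the first
$m$ Cauchy data of $u$ are traces, and they determine $u$ modulo
$H^m_0(\Omega)$. The other $m$ are defined through Green's formula by the
functional $\B(u,\cdot)$, with $\B_0$ the form of the Navier problem. This
definition needs only $Vu\in\tilde H^{-m}(\Omega)$
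\cite[Proposition 5.2]{BG}. Thus equality of the spaces of Cauchy data implies
$\B_1=\B_2$. \emph{For the rest of the paper we assume that $\B_1=\B_2$.}

By a \emph{solution} in an open set we mean a solution of $L_1u=0$ which lies
in $H^m$ of that set. Let $u$ be a solution in $B_2$. Apply \eqref{eq:forms} to
$u_1=u|_\Omega$, and let $Su$ be the extension of $u_2-u_1$ by zero. For every
test function $v$ we have
$\langle L_2Su,v\rangle=\B_2(u_2-u_1,v)=\B_1(u_1,v)-\B_2(u_1,v)$, so
\begin{equation}\label{eq:S}
L_2Su=(V_1-V_2)u\qquad\text{in }\R^d .
\end{equation}
By Corollary~\ref{cor:all}, $Su$ is uniquely determined, $S$ is linear, and
\begin{equation}\label{eq:Sexp}
\|e^{-k\cdot x}Su\|_{H^m}\le
C_\epsilon e^{\epsilon|k|}\|e^{-k\cdot x}u\|_{H^m(B_2)}
\qquad\text{for all }k\text{ and all }\epsilon>0 .
\end{equation}
We show that this estimate forces $S$ to be local.

\begin{proposition}\label{prop:local}
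Let $B=B(x_0,\rho)\subset B_2$ and $B'=B(x_0,\rho/8)$, and let $v$ be a
solution in $B$. There are solutions $v_l$ in $B_3$ such that $v_l\to v$ in
$H^m(B')$, and $Sv_l$ converges in $H^m(B')$ to a limit of norm at most
$C_\rho\|v\|_{H^m(B)}$. If $v$ is a solution in $B_3$, this limit is $Sv$.
\end{proposition}

\begin{proof}
In this proof the constants implied by $\lesssim$ may depend on $\rho$. Let
$\epsilon$ be a small multiple of $\rho$. Take $\chi\in C_0^\infty(B)$ with
$\chi=1$ on $B(x_0,\rho/2)$. Take a finite partition of unity $\{\omega_i\}$ on
$\R^d\setminus\{x_0\}$, with $\omega_i$ supported where $(x-x_0)/|x-x_0|$ is
within $\epsilon$ of a unit vector $e_i$. Put
\[
g=L_1(\chi v),\qquad v_l=\chi v-\sum_iR_{le_i}(\omega_ig),\qquad
W_{i,l}=e^{-le_i\cdot(x-x_0)},\qquad l=0,1,\dots
\]
Each $v_l$ is a solution in $B_3$. On the support of $\omega_ig$ we have
$e_i\cdot(x-x_0)\ge2\rho/5$. If $\epsilon/\rho$ is small,
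Corollary~\ref{cor:all} gives
\[
\|W_{i,l}R_{le_i}(\omega_ig)\|_{H^m(B_3)}\lesssim e^{-l\rho/3}\|v\|_{H^m(B)}.
\]
Since $W_{i,l}\ge e^{-l\rho/8}$ on $B'$, we have $v_l\to v$ in $H^m(B')$. The
function $(R_{le_i}-R_{(l+1)e_i})(\omega_ig)$ is a solution in $B_3$ and obeys
the same weighted bound. By \eqref{eq:Sexp},
\[
\|S(v_{l+1}-v_l)\|_{H^m(B')}\lesssim e^{-l\rho/8}\|v\|_{H^m(B)}.
\]
Together with $\|Sv_0\|_{H^m}\lesssim\|v\|_{H^m(B)}$, this proves the first
statement.

Now let $v$ be a solution in $B_3$. Take $\chi_1\in C_0^\infty(B_3)$ equal to
$1$ on $B_2$, and put $z_i=\omega_i(1-\chi)v$. Then
$\sum_i\chi_1L_1z_i=-g$, and so
\[
v-v_l=\sum_i\Big(z_i-\sum_{i'}R_{le_{i'}}(\omega_{i'}\chi_1L_1z_i)\Big).
\]
The $i$th term is a solution in $B_2$, and it involves only those $i'$ with
$|e_i-e_{i'}|\le2\epsilon$. Its product with $W_{i,l}$ therefore has norm
$\lesssim e^{-l\rho/3}\|v\|_{H^m(B_3)}$. By \eqref{eq:Sexp},
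$S(v-v_l)\to0$ in $H^m(B')$.
\end{proof}

In particular $\|Sv\|_{H^m(B')}\le C_\rho\|v\|_{H^m(B)}$ for solutions in
$B_3$. This lets us extend $S$ from solutions in $B_3$ to solutions $v$ in any
open subset of $B_2$. Near each point we define $Sv=\lim Sv_l$, where $v_l$ is
any sequence of solutions in $B_3$ which converges to $v$ near that point. The
extension is linear and commutes with restriction. It satisfies the same
estimate, and $L_2(v+Sv)=0$.

We will also need the values of $Sv$ at points. Fix a countable dense subspace
$\mathcal D$, over $\mathbb Q+i\mathbb Q$, of the solutions in $B_3$. Choose
representatives of $Su$, $u\in\mathcal D$, which are linear in $u$ off a null
set. For $x\in B_1$ and $0<\rho\le1/8$ put
\[
N(x,\rho)=\inf\{C:\ |Su(x)|\le C\|u\|_{m,B(x,\rho)}\text{ for all }
u\in\mathcal D\}.
\]
For a small ball $B=B(x_0,\rho)$, the maps $v\mapsto v$ and $v\mapsto v+Sv$ are
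bounded from the solutions in $B$ into the kernels of $L_1$ and $L_2$ in
$H^m(B')$. By Lemma~\ref{lm:app}(b), $S$ is Hilbert--Schmidt from the solutions
in $B$ to $L^2(B(x_0,\rho/16))$. So there is a function $C(x)$ in $L^2$ with
$|Sv(x)|\le C(x)\|v\|_{H^m(B)}$ almost everywhere in that ball. Using balls
with rational centers and radii, we see that for almost every $x$ the number
$N(x,\rho)$ is finite for all $\rho$.

For such $x$, Proposition~\ref{prop:local} shows that $u\mapsto Su(x)$ extends
by continuity to a linear functional $\ell_x$ on germs of solutions at $x$, and
\begin{equation}\label{eq:ell}
|\ell_xv|\le N(x,\rho)\|v\|_{m,B(x,\rho)}\qquad
\text{if $v$ is a solution in }B(x,8\rho).
\end{equation}
For each solution $v$ we have $\ell_xv=Sv(x)$ for almost every $x\in B_1$ in
its domain. We also note that
\begin{equation}\label{eq:mono}
N(x,\rho')\lesssim(\rho'/\rho)^{d/2}N(x,\rho),\qquad\rho\le\rho'.
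\end{equation}

\section{The order of the map $S$}\label{sec:order}

In this section we show that $N(x,\rho)$ grows at most like a power of
$1/\rho$. We first bound the number of large singular values of $SG$ between
two half-spaces at distance $\rho$.

\begin{proposition}\label{prop:half}
There is a positive integer $C_1$ with the following property. Let $\eta>0$ and
$0<\rho<1$. There is a function $\mm$ on the unit sphere with mean at most
$\eta\rho^{1-d}$, and for almost every unit vector $e$ there is a closed
subspace $Z_e\subset\tilde H^{-m}(B_3)$ of codimension at most $\mm(e)$, such
that
\[
\|SGg\|_{H^m(B_2\cap\{x\cdot e<t\})}\le C_\eta\rho^{-C_1}\|g\|_{H^{-m}}
\]
whenever $t\in\R$ and $g\in Z_e$ is supported in $\{x\cdot e\ge t+\rho\}$.
\end{proposition}

\begin{proof}
Let $j_0\ge j_*$ be dyadic. Let $K$ be a dyadic number comparable to a large
fixed multiple of $1/\rho$. For each dyadic $\tau\ge2j_0$, divide
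$[\tau,2\tau)$ into intervals of length $\max(j_0,\tau/K)$. List all of these
intervals in increasing order as $I_1,I_2,\dots$, and let $j_l=|I_l|$. Put
\[
\mm(e)=2\sum_l\frac1{j_l}\int_{I_l}\nn(se,j_l)\,ds .
\]
By \eqref{eq:count}, the intervals of length $j$ in $[\tau,2\tau)$ contribute
$O((\tau/j)^{d-1}\varepsilon(j))$ to the mean of $\mm$. The mean is therefore
at most $CK^{d-1}\sum_{j\ge j_0}\varepsilon(j)$. We choose $j_0$, independently
of $\rho$, so that this is at most $\eta\rho^{1-d}$.

Fix $e$ with $\mm(e)<\infty$. Choose $\tau_l\in I_l$ so that
$\nn(\tau_le,j_l)$ is at most its mean over $I_l$. Let $R^l$ be the map of
Theorem~\ref{th:avg}(a) for $(\tau_le,j_l)$. Let $Z_e$ consist of those $g$
which lie in the domain of every $R^l$ and for which each $S(R^l-R^{l+1})g$
lies in the subspace of Theorem~\ref{th:avg}(b) for $(\tau_le,j_l)$. The
codimension of $Z_e$ is at most $\mm(e)$.

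Let $g$ be as in the statement and put $W_l=e^{-\tau_l(x\cdot e-t)}$. Then
$\|W_lg\|_{H^{-m}}\lesssim\tau_l^me^{-\tau_l\rho}\|g\|_{H^{-m}}$. We have
$j_{l+1}\le2j_l$ and $\tau_{l+1}-\tau_l\le3j_l$. So Theorem~\ref{th:avg} and
\eqref{eq:S} give
\[
\|W_lR^lg\|_{H^m(B_3)}+\|W_lS(R^l-R^{l+1})g\|_{H^m}
\lesssim\tau_l^Ce^{Cj_l-\tau_l\rho}\|g\|_{H^{-m}} .
\]
By the choice of $K$ we have $Cj_l\le Cj_0+\tau_l\rho/2$. On $\{x\cdot e<t\}$
we have $W_l\ge1$, so $R^lg\to0$ there. By locality,
\[
SGg=S(G-R^1)g+\sum_lS(R^l-R^{l+1})g\qquad\text{in }B_2\cap\{x\cdot e<t\}.
\]
The first term has norm at most $C_\eta\|g\|_{H^{-m}}$. For the series we use
$\sum_l\tau_l^Ce^{-\tau_l\rho/2}\lesssim\rho^{-C-1}$.
\end{proof}

We fix $n=C_1+2m+d+1$. The next lemma, which is a form of the usual three
annulus argument, says that rapid growth of $N$ persists once it begins.

\begin{lemma}\label{lm:dich}
There is $\lambda\ge8$ such that, for almost every $x\in B_1$, one of the
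following holds with a finite constant $C_x$.
\begin{enumerate}
\item[(i)] $N(x,\rho)\le C_x\rho^{-n-1}$ for $0<\rho\le1/8$.
\item[(ii)] $N(x,\rho)\ge\rho^{-n}/C_x$ and
$N(x,\rho')\le C_x(\rho/\rho')^nN(x,\rho)$, whenever $\rho=\lambda^{-i}$,
$i\ge1$, and $\rho\le\rho'\le1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\lambda\ge8$. Let $u$ be a solution in $B_3$ with
$\|u\|_{m,B(x,\rho)}=1$. Let $u^0$ solve $\Delta^mu^0=0$ in $B(x,\rho)$ with
the same Dirichlet data as $u$. By \eqref{eq:small},
$\|u-u^0\|_{m,B(x,\rho)}\to0$ uniformly as $\rho\to0$. The Taylor polynomial
$P$ of $u^0$ at $x$ of degree $n$ satisfies $\Delta^mP=0$. Interior estimates
give
\[
\|P\|_{m,B(x,8\lambda\rho)}\lesssim\lambda^n,\qquad
\|u^0-P\|_{m,B(x,\rho/\lambda)}\lesssim\lambda^{-n-1},
\]
with constants independent of $\lambda$. By Lemma~\ref{lm:app}(a) there is a
solution $u'$ in $B(x,8\lambda\rho)$ with the Dirichlet data of $P$, and
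$\|u'-P\|_{m,B(x,8\lambda\rho)}\to0$ uniformly as $\rho\to0$. We apply
\eqref{eq:ell} to $u'$ and to $u-u'$. For $\rho$ small, depending on $\lambda$,
this gives
\[
N(x,\rho)\le C\lambda^nN(x,\lambda\rho)+C\lambda^{-n-1}N(x,\rho/\lambda),
\]
where $C\ge2$ does not depend on $\lambda$.

Take $\lambda=4C^2$ and put $N_i=N(x,\lambda^{-i})$. For large $i$, the
inequality $N_i>2C\lambda^nN_{i-1}$ implies $N_{i+1}>2C\lambda^nN_i$. So this
inequality either fails for all large $i$ or holds for all large $i$. In view
of \eqref{eq:mono}, the two cases give (i) and (ii).
\end{proof}

\begin{theorem}\label{th:order}
Alternative {\rm(i)} of Lemma~\ref{lm:dich} holds for almost every $x\in B_1$.
\end{theorem}

\begin{proof}
Suppose that (ii) holds, with a uniform constant, on a set $E\subset B_1$ of
positive measure. Constants may now depend on $E$. Let $\rho=\lambda^{-i}$ be
small and put $\tn g=\rho^{2m-d/2}\|g\|_{-m,\rho}$. Note that
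$\|g\|_{H^{-m}}\le\rho^{-2m}\tn g$. Let $\{\chi_c\}$ be a partition of unity
for a cover by balls $c$ of radius $\rho/100$. We will show that $SG$ has about
one large singular value for each ball of radius $\rho$ along a hyperplane.

\smallskip
\emph{Step 1: distant sources.} Let $x\in E$ and $s=\dist(x,c)\ge16\rho$. We
claim that if $g\in\tilde H^{-m}(B_3)$ is supported in $c$, then
\begin{equation}\label{eq:far}
|\ell_xGg|\lesssim(\rho/s)^{d+1}N(x,\rho)\tn g .
\end{equation}
Let $\rho_0$ be as in Lemma~\ref{lm:app}. For dyadic $t\le\rho_0$, let
$u_t\in H_0^m(B(x,t))$ solve $L_1u_t=g$ in $B(x,t)$. Then $u_t=0$ for $t\le s$,
and $\|u_t\|_{m,B(x,t)}\lesssim(t/\rho)^{2m}\tn g$. Near $x$ we have
\[
Gg=(Gg-u_{\rho_0})+\sum_{s/2<t<\rho_0}(u_{2t}-u_t).
\]
The function $u_{2t}-u_t$ is a solution in $B(x,t)$. By \eqref{eq:ell} and
(ii),
\[
|\ell_x(u_{2t}-u_t)|\lesssim N(x,t/8)(t/\rho)^{2m}\tn g
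\lesssim(\rho/t)^{n-2m}N(x,\rho)\tn g .
\]
In the same way the first term contributes $O(\rho^{n-2m}N(x,\rho)\tn g)$.
Since we may assume that $s\le4$, the claim follows.

\smallskip
\emph{Step 2: a nearby source.} For $x\in E$, choose a solution $u$ in $B_3$
with $\|u\|_{m,B(x,\rho)}=1$ and $|\ell_xu|\ge N(x,\rho)/2$. Let
$\chi\in C_0^\infty(B(x,\rho))$ be a standard cutoff equal to $1$ on
$B(x,\rho/2)$, and put $g=L_1(\chi u)$. Then $\tn g\lesssim1$. The function
$\chi u-Gg$ is a solution in $B_3$ of norm $O(\rho^{-2m})$, so by (ii),
$|\ell_x(\chi u-Gg)|\lesssim\rho^{n-2m}N(x,\rho)$. Thus
$|\ell_xGg|\ge N(x,\rho)/4$ for small $\rho$. It follows that for some ball $c$
which meets the annulus $\rho/2\le|y-x|\le\rho$,
\begin{equation}\label{eq:near}
\sup\{|\ell_xGg|:\ \supp g\subset c,\ \tn g\le1\}\gtrsim N(x,\rho).
\end{equation}
For all $e$ in a spherical cap of fixed size, this ball lies in
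$\{y:(y-x)\cdot e\ge\rho/3\}$.

Let $E_e$ be the set of $x\in E$ for which \eqref{eq:near} holds for some ball
$c\subset B_3$ in that half-space. By Fubini's theorem, $|E_e|\gtrsim1$ for a
set of directions $e$ whose measure is bounded below. Apply
Proposition~\ref{prop:half} with $\rho/12$ in place of $\rho$. By Chebyshev's
inequality there is an $e$ with $|E_e|\gtrsim1$ and
$\mm(e)\lesssim\eta\rho^{1-d}$. Then choose $t$ so that
\[
E'=E_e\cap\{t-\rho/6\le x\cdot e\le t-\rho/12\}
\]
has measure $|E'|\gtrsim\rho$. None of these constants depends on $\eta$.

\smallskip
\emph{Step 3: counting.} Let $\mathcal Y$ be the Hilbert space of those
$g\in\tilde H^{-m}(B_3)$ which are supported in $\{y\cdot e\ge t+\rho/12\}$,
with norm $\tn\cdot$. For $x\in E'$, let $\mathcal N(x)$ be the norm of the
functional $\ell_xG$ on $\mathcal Y$. It is finite by \eqref{eq:ell}, and
$\mathcal N(x)\gtrsim N(x,\rho)\gtrsim\rho^{-n}$ by \eqref{eq:near}. Define
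\[
T:\mathcal Y\to L^2(E'),\qquad Tg(x)=\ell_xGg/\mathcal N(x).
\]
For each $x$ this is a functional of norm one, so $\|T\|_\HS^2=|E'|$. Using
this normalization for the balls $c$ near $x$, and \eqref{eq:far} for the
others, we obtain
\[
|Tg(x)|\lesssim\sum_c\langle\dist(x,c)/\rho\rangle^{-d-1}\tn{\chi_cg}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:loc} now give
$\|T\|^2\lesssim\rho^d$.

Cover $E'$ by $O(\rho^{-d})$ balls of radius $\rho/24$ centered in $E'$. On the
doubled balls, $Gg$ and $Gg+SGg$ lie in the kernels of $L_1$ and $L_2$. For
$g\in\mathcal Y\cap Z_e$ their $H^m$ norms there are at most
$C_\eta\rho^{-C_1-2m}\tn g$, by Proposition~\ref{prop:half}. By
Lemma~\ref{lm:app}(b), the restriction of $T$ to $\mathcal Y\cap Z_e$ has
Hilbert--Schmidt norm at most $C_\eta\rho^{n-C_1-2m-d}=C_\eta\rho$. The
orthogonal complement of this subspace has dimension at most $\mm(e)$.
Therefore
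\[
\rho\lesssim|E'|=\|T\|_\HS^2\le C_\eta^2\rho^2+\mm(e)\|T\|^2
\lesssim C_\eta^2\rho^2+\eta\rho .
\]
This is false if we choose first $\eta$ and then $\rho$ small enough.
\end{proof}

\section{Main Result}\label{sec:main}

We now test $S$ on CGO solutions. On such a solution with frequency $\tau$, the
Laplacian acts with size $\tau$ and not $\tau^2$. This dictates the scaling
\[
\mathcal J_{x,\rho}u=\big(\rho^l(\Delta^lu)(x+\rho\,\cdot)\big)_{l=0}^{m-1}
\in\mathcal X(B_1),\qquad\mathcal X(U)=\prod_{l=0}^{m-1}H^{m-2l}(U).
\]
Let $\mathcal V$ be the set of vectors $e+ie'$, where $e,e'\in\R^d$ are
orthonormal. Let $\mathcal H$ be the linear span of the harmonic functions
$e^{\zeta\cdot y}$, $\zeta\in\mathcal V$.

\begin{lemma}\label{lm:cgo}
For each $\mathbf h\in\mathcal H^m$ there are solutions $u_{x,\rho}$ in $B_3$
such that
\[
\|\mathcal J_{x,\rho}u_{x,\rho}-\mathbf h\|_{\mathcal X(B_1)}
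+|\ell_xu_{x,\rho}|\to0
\]
in measure on $x\in B_1$ as $\rho\to0$.
\end{lemma}

\begin{proof}
Fix $\zeta_0=e+ie'\in\mathcal V$ and a polynomial $a$ in $x\cdot e$ of degree
less than $m$. Put $\tau=1/\rho$, $k=\tau e$ and $\phi=k\cdot x$. Let $\Xi$ be
a maximal $1$-separated subset of the sphere $\{\xi\perp e,\ |\xi|=\tau\}$, so
that $\#\Xi\approx\tau^{d-2}$. For $c\in\ell^2(\Xi)$ put
$\mathcal Ec=a\sum_\xi c_\xi e^{i\xi\cdot x}$. We have
\begin{equation}\label{eq:amp}
p_k(D)^l(ae^{i\xi\cdot x})
=(-1)^le^{i\xi\cdot x}(2\tau\partial_e+\partial_e^2)^la .
\end{equation}
Thus $p_k(D)^m\mathcal Ec=0$. Since the frequencies are separated,
$\|\chi\,p_k(D)^l\mathcal Ec\|_{m,\rho}\lesssim\tau^l\|c\|$ for
$\chi\in C_0^\infty(\R^d)$.

Give $\tilde H^{-m}(B_3)$ the norm $\|\cdot\|_{-m,\rho}$. Call a family of
operators \emph{negligible} if it is the sum of a family of norm $o(1)$ and a
family of rank $o(\tau^{d-2})$. We claim that for $V=V_1$ and $V=V_2$ the maps
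\[
g\mapsto V_\phi(\Phi_k*g),\qquad c\mapsto\tau^{-m}V_\phi\mathcal Ec
\]
into $\tilde H^{-m}(B_3)$ are negligible. Use \eqref{eq:split}, with the $L^p$
norms for $V''$ at most $\epsilon$. By \eqref{eq:faddeev}, $V'$ contributes
operators of norm at most $C_\epsilon/\tau$. For $V''$, the part of $\Phi_k$
with symbol $(1-\varphi(\xi/\tau))p_k^{-m}$ contributes an operator of norm
$O(\epsilon)$, by \eqref{eq:conj} and \eqref{eq:tri}. For the other parts we
use
\[
\|V''_\phi u\|_{-m,\rho}\lesssim
\tau^m\sum_{|\alpha|\le m}\|f''(D/\tau)^\alpha u\|_{L^2},\qquad
\|f''\|_{L^2}\lesssim\epsilon,
\]
which follows from \eqref{eq:conj}. Lemma~\ref{lm:kernel}(b) gives
$\int_{|z|\le C\tau}|\partial^\mu\gamma_e|^2\,dz\lesssim\tau^{2m-2}$. Computing
the $L^2$ norms of the kernels, we find that the rest of the first map, and
also $\tau^{-m}V''_\phi\mathcal E$, have squared Hilbert--Schmidt norm
$O(\epsilon^2\tau^{d-2})$. So they have $O(\epsilon\tau^{d-2})$ singular values
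larger than $\epsilon^{1/2}$. Letting $\epsilon\to0$ slowly proves the claim.

The function $u=e^\phi(\mathcal Ec+\Phi_k*g)$ is a solution if
\[
g+(V_1)_\phi(\Phi_k*g)=-(V_1)_\phi\mathcal Ec .
\]
Drop the parts of small rank on both sides, solve for $g$ by a Neumann series,
and require the dropped parts to vanish on $g$ and $c$. This imposes
$o(\tau^{d-2})$ linear conditions on $c$. It gives a solution which is linear
in $c$ and has $\|g\|_{-m,\rho}=o(\tau^m)\|c\|$.

The function $w=e^{-\phi}Su$ has compact support, so $w=\Phi_k*g'$ with
$g'=p_k(D)^mw$. By \eqref{eq:S},
\[
g'+(V_2)_\phi(\Phi_k*g')=(V_1-V_2)_\phi(\mathcal Ec+\Phi_k*g).
\]
Since $g'$ is linear in $c$, another $o(\tau^{d-2})$ conditions make the parts
of small rank vanish in this equation too. On the resulting subspace $Z$ we
have $\|g'\|_{-m,\rho}=o(\tau^m)\|c\|$. By \eqref{eq:faddeev},
$\|w\|_{L^2}=o(1)\|c\|$.

The squared distances from the standard basis vectors $\delta_\xi$ to $Z$ add
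up to the codimension of $Z$. A cap of fixed angular size contains a fixed
proportion of $\Xi$. We may therefore choose $\xi\in\Xi$ and $c\in Z$ with
$\xi/\tau\to e'$ and $\|c-\delta_\xi\|\to0$. With $\zeta=k+i\xi$, the
corresponding solution is $u=ae^{\zeta\cdot x}+e^\phi v$, where
$v=\mathcal E(c-\delta_\xi)+\Phi_k*g$. By \eqref{eq:faddeev},
\[
\rho^l\|\chi\,p_k(D)^lv\|_{m-2l,\rho}\to0,\qquad0\le l<m .
\]
Now \eqref{eq:loc} and \eqref{eq:amp} show that, in $L^2(B_1,dx)$,
\[
\big\|e^{-\zeta\cdot x}\mathcal J_{x,\rho}u
-\big(2^l\partial_e^la(x)\,e^{\zeta_0\cdot y}\big)_l\big\|_{\mathcal X(B_1)}
+|e^{-\zeta\cdot x}\ell_xu|\to0 .
\]
As $a$ runs through $1,x\cdot e,\dots,(x\cdot e)^{m-1}$, the vectors
$(2^l\partial_e^la(x))_l$ form a triangular matrix whose inverse is bounded for
$x\in B_1$. Finite linear combinations, with coefficients depending on $x$,
give the lemma.
\end{proof}

We are ready to prove uniqueness from the bilinear form.

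\begin{theorem}\label{th:unique}
Let $m\ge2$ and $d\ge3$, and let $\Omega\subset\R^d$ be a bounded Lipschitz
domain. Let $L_1$ and $L_2$ satisfy \eqref{eq:L} and \eqref{eq:hyp}. If
$\B_1=\B_2$, then $L_1$ and $L_2$ have the same coefficients.
\end{theorem}

\begin{proof}
We first show that $S=0$. Write
$[u]_{x,\rho}=\|\mathcal J_{x,\rho}u\|_{\mathcal X(B_1)}$. Let $N_*(x,\rho)$ be
the least constant with $|\ell_xu|\le N_*(x,\rho)[u]_{x,\rho}$ for all
solutions $u$ in $B_3$. Then $N_*\le N$, and
$N_*(x,\rho)\lesssim N_*(x,\rho/2)$.

Suppose that $Su_0\ne0$ for some solution $u_0$ in $B_3$. When $2l>m$, we
regard $\Delta^lu_0$ as a sum of derivatives of order $2l-m$ of derivatives of
order $m$. This costs a factor $\rho^{m-2l}$, and $\rho^l\rho^{m-2l}\le1$.
Hence
\[
[u_0]_{x,\rho}^2\lesssim\sum_{|\alpha|\le m}
\mathcal M(1_{B_3}|D^\alpha u_0|^2)(x),
\]
which is finite almost everywhere. By Theorem~\ref{th:order}, there are a set
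$E\subset B_1$ of positive measure and a constant $C_0$ such that
\begin{equation}\label{eq:good}
C_0^{-1}\le N_*(x,\rho)\le C_0\rho^{-n-1},\qquad
\|f\|_{L^p(B(x,\rho))}\le C_0\rho^{d/p}
\end{equation}
for $x\in E$ and $0<\rho\le1/8$. The numbers
$\log(N_*(x,\rho/2)/N_*(x,\rho))$ are bounded below. By \eqref{eq:good}, their
averages over the first $I$ dyadic values of $\rho$ are bounded above,
uniformly in $I$ and $x\in E$. By the inequality of Chebyshev and the theorem
of Fubini, there are a constant $C_2$ and a sequence $\rho\to0$ along which
\begin{equation}\label{eq:doub}
N_*(x,\rho/2)\le C_2N_*(x,\rho)
\end{equation}
holds on a subset of $E$ of measure at least $|E|/2$.

For such $x$ and $\rho$, choose a solution $u$ in $B_3$ with $[u]_{x,\rho}=1$
and $|\ell_xu|\ge N_*(x,\rho)/2$. Put
$h_l=\rho^l(\Delta^lu)(x+\rho\,\cdot)$ for $0\le l\le m$. Since
$(-\Delta)^mu=-V_1u$, the estimates \eqref{eq:small} and \eqref{eq:good} show
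that $h_m$ is bounded in $H^{-m}(B_1)$. Also $\Delta h_l=\rho h_{l+1}$.
Subtracting Newtonian potentials, we see that $\mathcal J_{x,\rho}u$ is within
$O(\rho)$ of a bounded set of $m$-tuples of harmonic functions in
$\mathcal X(B_1)$. This set is precompact in $\mathcal X(B_{1/2})$.

The set $\mathcal V$ is invariant under $\zeta\mapsto e^{it}\zeta$. Taking
Fourier coefficients in $t$ shows that the closure of $\mathcal H$ contains the
functions $(\zeta\cdot y)^l$, and these span the harmonic polynomials. Given
$\epsilon>0$, there is therefore a finite subset of $\mathcal H^m$, independent
of $x$ and $\rho$, such that for small $\rho$ the tuple $\mathcal J_{x,\rho}u$
is within $\epsilon$ of one of its elements in $\mathcal X(B_{1/2})$. Apply
Lemma~\ref{lm:cgo} to each of these elements. For small $\rho$ in our sequence
we can choose $x\in E$ so that \eqref{eq:doub} holds and all of the finitely
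many errors in that lemma are less than $\epsilon$. One of the resulting
solutions $u'$ has $[u-u']_{x,\rho/2}\le C\epsilon$ and
$|\ell_xu'|\le\epsilon$. Thus
\[
\tfrac12N_*(x,\rho)\le|\ell_xu|\le\epsilon+CC_2\epsilon\,N_*(x,\rho).
\]
For small $\epsilon$ this contradicts the lower bound in \eqref{eq:good}. So
$S$ vanishes on solutions in $B_3$. By \eqref{eq:S} and
Proposition~\ref{prop:local}, $(V_1-V_2)v=0$ for every solution $v$ in an open
subset of $B_2$.

Now consider $Y=(V_1-V_2)G:\tilde H^{-m}(B_3)\to\tilde H^{-m}(B_1)$. This
operator is compact. Since $Gg$ is a solution away from $\supp g$, we have
$\supp Yg\subset\supp g$. The kernel of $Y$ is thus supported on the diagonal,
so on $C_0^\infty(B_3)$ the map $Y$ is a differential operator of locally
finite order with distribution coefficients \cite[Theorem 5.2.3]{Ho}. For
$\chi,\chi'\in C_0^\infty(B_3)$, the function
\[
t\mapsto\langle Y(e^{itx_1}\chi),e^{-itx_1}\chi'\rangle
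\]
is therefore a polynomial. As $t\to\infty$, the functions $t^me^{itx_1}\chi$
tend weakly to zero in $H^{-m}$, and $t^{-m}e^{-itx_1}\chi'$ is bounded in
$H^m$. By compactness the polynomial tends to zero, so it vanishes identically.
Taking $t=0$ gives $Y=0$.

Finally, if $\chi\in C_0^\infty(B_3)$, then $\chi-GL_1\chi$ is a solution in
$B_3$, and so $(V_1-V_2)\chi=YL_1\chi=0$. Let $\chi$ agree on $B_1$ with
monomials of increasing degree. It follows that the coefficients of $V_1$ and
$V_2$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
As recalled in section~\ref{sec:forms}, operators with the same Cauchy data
satisfy $\B_1=\B_2$. Theorem~\ref{th:unique} then applies.
\end{proof}

\appendix
\section{Solutions in small balls}

We prove here the two local facts that were used in sections~\ref{sec:forms}
and~\ref{sec:order}.

\begin{lemma}\label{lm:app}
Let $L$ be $L_1$ or $L_2$. There is a dyadic $\rho_0\le1$ such that the
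following statements hold for every ball $B=B(x,\rho)$ with $\rho\le\rho_0$.
\begin{enumerate}
\item[(a)] The map $L:H_0^m(B)\to H^{-m}(B)$ is invertible, and
$\|u\|_{m,B}\lesssim\rho^{2m}\|Lu\|_{-m,B}$ for $u\in H_0^m(B)$.
\item[(b)] The restriction map from $\{u\in H^m(B):Lu=0\}$, with norm
$\|\cdot\|_{m,B}$, to $L^2(B(x,\rho/2))$ has Hilbert--Schmidt norm
$O(\rho^{d/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale to $B=B_1$. The map $(-\Delta)^m:H_0^m(B_1)\to H^{-m}(B_1)$ is
invertible, and by \eqref{eq:small} the rescaled $V$ has small norm. This
proves (a).

For (b), let $1/2\le t'<t\le1$ and take $\chi\in C_0^\infty(B_t)$ equal to $1$
on $B_{t'}$. The commutator $[V,\chi]$ has a representation \eqref{eq:rep} with
$|\alpha|+|\beta|\le m-1$. By \eqref{eq:tri}, $[L,\chi]$ is bounded from
$H^{m-1}(B_t)$ to $H^{-m}$. If $Lu=0$ in $B_t$, part (a) applied to $\chi u$
gives
\[
\|u\|_{H^m(B_{t'})}\le C_{t,t'}\|u\|_{H^{m-1}(B_t)} .
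\]
The $l$th singular value of the embedding $H^m(B_t)\subset H^{m-1}(B_t)$ is
$O(l^{-1/d})$. So restriction from the kernel of $L$ in $H^m(B_t)$ to its
kernel in $H^m(B_{t'})$ lies in the Schatten class of exponent $2d$. The
composition of $d$ such restrictions is Hilbert--Schmidt. Undoing the scaling
gives the factor $\rho^{d/2}$.
\end{proof}

\end{document}
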